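\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}

\title{Synchronizing random automata through a single rank estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Martinsson proved that, with probability $1-\varepsilon$, a uniformly random automaton with $n$ states and two letters has a synchronizing word of length $O(\varepsilon^{-1}\sqrt{n\log n})$. We give a simpler proof. It rests on one estimate, obtained by deleting a point and using induction: the $k$th iterate of a random map on $m$ points has an image of expected size at most $2m/k+k$. This estimate gives a short word that leaves few possible states. Together with a breadth-first search, it also shows that any two states can be merged quickly. A brief additional argument removes the dependence on $\varepsilon$ and gives length $O(\sqrt{n\log n})$ with high probability.
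\end{abstract}

\section{Introduction}

An automaton with states $[n]$ and alphabet $\{a,b\}$ is a pair of maps $\delta_a,\delta_b:[n]\to[n]$. A word $\omega=\omega_1\cdots\omega_k$ acts on the states by $\delta_\omega:=\delta_{\omega_k}\circ\cdots\circ\delta_{\omega_1}$, and its \emph{rank} is $r(\omega):=|\delta_\omega([n])|$. We say that $\omega$ \emph{merges} $x$ and $y$ if $\delta_\omega(x)=\delta_\omega(y)$, and that $\omega$ is \emph{synchronizing} if $r(\omega)=1$.

The \v{C}ern\'y Conjecture \cite{Cerny} asserts that an automaton with a synchronizing word has one of length at most $(n-1)^2$. The best general bound is cubic \cite{Shi19}; see \cite{Szy26} for a recent survey. Far shorter words suffice in the \emph{random automaton}, where the $2n$ values $\delta_a(x),\delta_b(x)$ are independent and uniform in $[n]$. Confirming a conjecture of Cameron \cite{Cam13}, Berlinkov \cite{Ber16} showed that this automaton has a synchronizing word with high probability.\footnote{That is, with probability tending to $1$ as $n\to\infty$. All logarithms are natural unless a base is shown.} Nicaud \cite{Nic19} found one of length $O(n\log^3n)$, and Chapuy and Perarnau \cite{CP23} one of length $O(\sqrt n\log n)$. Martinsson \cite{Mar23} then obtained length $O(\varepsilon^{-1}\sqrt{n\log n})$ with probability $1-\varepsilon$. His proof is the simplest one we know of for any bound of order $n^{1/2+o(1)}$.

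The purpose of this note is to simplify it further. As in \cite{Nic19,Mar23}, we first input a word of small rank, and then merge the remaining states two at a time. For the first phase we use the words
$$\omega_{k,t}:=a^k(ba^k)^t.$$

\begin{theorem}\label{thm:rank}
For all integers $k,t\geq1$,
$$\E\, r(a^k)\leq \frac{2n}{k}+k\qquad\text{and}\qquad \E\, r(\omega_{k,t})\leq\frac{4n}{kt}+\frac{2k}{t}+t.$$
\end{theorem}

Our main observation is that the first of these bounds also drives the second phase. A word of rank $r$ merges two independent uniform states with probability at least $1/r$. So if $r(a^k)$ is a small multiple of $n/\log n$, then a linear number of independent attempts at merging will all fail with only polynomially small probability. A breadth-first search from any given pair of states supplies these attempts.

\begin{theorem}\label{thm:pair}
Let $k=k(n)$ be a positive integer. With high probability, the following implication holds: if $r(a^k)\leq n/(10^5\log n)$, then any two states are merged by some word of length at most $k+5\log n$.
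\end{theorem}

Martinsson's result \cite[Corollary 1.4]{Mar23} now follows from Markov's inequality.

\begin{corollary}\label{cor:synch}
There is an absolute constant $C$ such that, for every $0<\varepsilon\leq1$ and every $n\geq n_0(\varepsilon)$, the random automaton has a synchronizing word of length at most $C\varepsilon^{-1}\sqrt{n\log n}$ with probability at least $1-\varepsilon$.
\end{corollary}

\begin{proof}
Let $k:=\lceil10^6\varepsilon^{-1}\log n\rceil$, $K:=\lceil\varepsilon^{-1/2}(n\log n)^{1/4}\rceil$ and $\omega:=\omega_{K,K}$. For $n$ large in terms of $\varepsilon$, Theorem~\ref{thm:rank} gives
$$\E\, r(a^k)\leq\frac{3\varepsilon n}{10^6\log n}\qquad\text{and}\qquad\E\, r(\omega)\leq5\varepsilon\sqrt{n/\log n}.$$
Thus the bound $r(a^k)\leq n/(10^5\log n)$, the bound $r(\omega)\leq15\sqrt{n/\log n}$ and the implication in Theorem~\ref{thm:pair} each fail with probability at most $\varepsilon/3$.

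Suppose that all three hold. Input $\omega$ and, as long as at least two states are possible, input a word of length at most $k+5\log n$ that merges two of them. The result is a synchronizing word of length at most
\[K^2+2K+15\sqrt{n/\log n}\,(k+5\log n)\leq C\varepsilon^{-1}\sqrt{n\log n}.\qedhere\]
\end{proof}

Theorems~\ref{thm:rank} and~\ref{thm:pair} are proved from scratch in Sections~\ref{sec:maps} and~\ref{sec:pairs}. Section~\ref{sec:whp} is not needed for Corollary~\ref{cor:synch}. It answers the question in \cite{Mar23} of whether the dependence on $\varepsilon$ can be removed.

\begin{theorem}\label{thm:whp}
There is an absolute constant $C$ such that, with high probability, the random automaton has a synchronizing word of length at most $C\sqrt{n\log n}$.
\end{theorem}

Before turning to the proofs, let us say what is borrowed and what is new. The words $\omega_{k,t}$, and the idea of viewing $ba^k$ as a non-uniform random map, go back to Nicaud \cite{Nic19} and are also used in \cite{Mar23}. Nicaud also merges pairs by following unrevealed $b$-transitions with a word of small rank, although his words have polynomial length. From \cite{Mar23} we take the use of an exploration process on pairs, and the argument at the end of Section~\ref{sec:pairs} that deals with a few exceptional pairs. The bound in Lemma~\ref{lem:paths} appears in \cite{Mar23} with an unspecified constant, and the recursion behind it is classical for uniform maps \cite{FO90}.

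The simplification comes from three changes. First, we run the exploration until it holds linearly many pairs, rather than about $\sqrt n$, and finish with the word $ba^k$. This removes the second moment computation over all words and the random red--blue coloring of the transitions, which make up most of the second phase in \cite{Mar23}. Second, Lemma~\ref{lem:paths} is proved by deleting a single point, in place of a comparison with a Galton--Watson process started from a random set. Third, we only count short cycles, which takes one line. There is then no need to estimate the number of all cyclic points, or to show that the uniform distribution maximizes it. The price is paid in the constants. In particular, we do not recover the constant $3$ in the bound $3\log_2n$ that \cite{Mar23} gives for merging two states.

\section{Iterating a random map}\label{sec:maps}

This section contains the proof of Theorem~\ref{thm:rank}. By a \emph{random map} on a finite non-empty set $V$ we mean a map $f:V\to V$ whose values are independent and have a common, arbitrary, distribution $(p_v)_{v\in V}$. A \emph{path of length $k$} is a sequence of distinct points $x_0,\dots,x_k$ with $f(x_i)=x_{i+1}$ for all $i<k$. Let $T_k(f)$ be the set of points in which some path of length $k$ ends.

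\begin{lemma}\label{lem:paths}
For every $k\geq0$, every random map $f$ on $m$ points satisfies $\E|T_k(f)|\leq 2m/(k+2)$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\geq1$. We may assume that $m\geq k+1$, as otherwise $T_k(f)$ is empty. Then $\tau:=2(m-1)/(k+1)\geq1$. We claim that, for each $v\in V$,
\begin{equation}\label{eq:point}
\Pr(v\in T_k(f))\leq1-(1-p_v)^{\tau}.
\end{equation}

This is clear if $p_v=1$. Otherwise, let $g$ be a random map on $V\setminus\{v\}$ with distribution $(p_u/(1-p_v))_{u\neq v}$. Mark each $u\neq v$ with probability $p_v$, independently of each other and of $g$. We can generate $f$ on $V\setminus\{v\}$ by putting $f(u)=v$ if $u$ is marked and $f(u)=g(u)$ if not. If $x_0,\dots,x_{k-1},v$ is a path of $f$, then $x_{k-1}$ is marked and $x_0,\dots,x_{k-2}$ are not, so $x_{k-1}$ is a marked point of $T_{k-1}(g)$. Hence
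$$\Pr(v\in T_k(f))\leq\E\left[1-(1-p_v)^{|T_{k-1}(g)|}\right].$$
By induction, $\E|T_{k-1}(g)|\leq\tau$, and \eqref{eq:point} follows from Jensen's inequality.

As $\tau\geq1$, the right-hand side of \eqref{eq:point} is concave in $p_v$. Summing over $v$ therefore gives
$$\frac{\E|T_k(f)|}{m}\leq1-\left(1-\frac1m\right)^{\tau}\leq1-e^{-2/(k+1)}\leq\frac{2}{k+2},$$
where we used $(1-1/m)^{m-1}\geq e^{-1}$ and $\log\frac{k+2}{k}=\int_k^{k+2}\frac{dz}{z}\geq\frac2{k+1}$.
\end{proof}

\begin{proposition}\label{prop:image}
For every $k\geq0$, every random map $f$ on a set $V$ of $m$ points satisfies
$$\E|f^k(V)|\leq\frac{2m}{k+2}+k.$$
\end{proposition}

\begin{proof}
If $x,f(x),\dots,f^k(x)$ are distinct, then $f^k(x)\in T_k(f)$. If not, then $f^k(x)$ lies on a cycle of length at most $k$. For each $\ell$, the expected number of points on cycles of length $\ell$ is the sum of $p_{v_1}\cdots p_{v_\ell}$ over all sequences of $\ell$ distinct points, which is at most $(\sum_vp_v)^\ell=1$. Now apply Lemma~\ref{lem:paths}.
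\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The first bound is Proposition~\ref{prop:image} for $f=\delta_a$. For the second, condition on $\delta_a$ and let $V:=\delta_{a^k}([n])$. The values $f(x):=\delta_{a^k}(\delta_b(x))$, $x\in V$, lie in $V$ and are independent and identically distributed. So $f$ is a random map on $V$, and $r(\omega_{k,t})=|f^t(V)|$. By Proposition~\ref{prop:image}, the conditional expectation of $r(\omega_{k,t})$ is at most $2r(a^k)/t+t$. It remains to average over $\delta_a$ and use the first bound.
\end{proof}

\section{Merging two states}\label{sec:pairs}

We now prove Theorem~\ref{thm:pair}, assuming throughout that $n$ is large. Let $\mathcal{E}$ be the event that $r(a^k)\leq n/(10^5\log n)$. Call an ordered pair of states \emph{slow} if no word of length at most $k+4\log n$ merges them.

\begin{proposition}\label{prop:explore}
For any states $x\neq y$, the probability that $\mathcal{E}$ holds and $(x,y)$ is slow is $O(n^{-2})$.
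\end{proposition}

\begin{proof}
We explore the automaton using a queue, which initially holds only $(x,y)$. In each step, we remove the first pair $(u,v)$ from the queue and reveal $\delta_a(u),\delta_a(v),\delta_b(u),\delta_b(v)$ one at a time. A revealed value is a \emph{repeat} if it equals $x$, $y$ or an earlier revealed value. For $c=a,b$, we append $(\delta_c(u),\delta_c(v))$ to the queue unless one of these two values is a repeat. We stop after $N:=\lceil n/10^4\rceil$ steps, or earlier if the queue is empty. No state enters the queue twice, so each revealed value is uniform in $[n]$ given the past.

Let $R_s$ be the number of repeats in the first $s$ steps. We say that the exploration \emph{succeeds} if $R_s\leq\lceil s/2\rceil$ for all $s\leq N$. Given the past, each of the at most $4s$ values revealed in the first $s$ steps is a repeat with probability at most $5s/n\leq2^{-10}$. There are at most $16^s$ ways to choose a subset of them, so the probability of failure is at most
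$$\sum_{s=1}^N16^s\left(\frac{5s}{n}\right)^{\lceil s/2\rceil+1}\leq\sum_{s=1}^N16^s\left(\frac{5s}{n}\right)^2 2^{-10(s/2-1)}=O\Big(n^{-2}\sum_{s\geq1}s^22^{-s}\Big)=O(n^{-2}).$$

Suppose that the exploration succeeds. Each repeat costs us at most one pair, so after $s$ steps the queue has length at least $1+s-R_s\geq(s+1)/2$. In particular, all $N$ steps are performed, and the final queue holds at least $N/2$ pairs. Number the pairs in order of entry, so that pair $s$ leaves in step $s$. When this step begins, $s-1$ pairs have left and at least $s/2$ are in the queue, so any pair entering during it gets a number $i\geq3s/2$. Thus each pair $i>1$ is the image, under one letter, of a pair with number at most $2i/3$. As fewer than $n$ pairs ever enter, each of them equals $(\delta_\omega(x),\delta_\omega(y))$ for a word $\omega$ of length at most $\log_{3/2}n\leq3\log n$. Consequently, if $ba^k$ merges some pair in the final queue, then $(x,y)$ is not slow.

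Now reveal the rest of $\delta_a$. This determines whether $\mathcal{E}$ holds, as well as the numbers $p_z:=|\delta_{a^k}^{-1}(z)|/n$, of which exactly $r(a^k)$ are non-zero. The pairs in the final queue are disjoint, and their $b$-transitions are still unrevealed. Hence they are merged by $ba^k$ independently, each with probability
$$\sum_zp_z^2\geq\frac1{r(a^k)}$$
by the Cauchy--Schwarz inequality. If $\mathcal{E}$ holds, the conditional probability that none of them is merged is at most $\exp(-N/(2r(a^k)))\leq n^{-5}$.
\end{proof}

This leaves room for a few slow pairs. Following \cite{Mar23}, we show that one can always walk away from them.

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $\ell:=\lfloor\log n\rfloor$. By Proposition~\ref{prop:explore} and Markov's inequality, the probability that $\mathcal{E}$ holds and more than $\ell$ pairs are slow is $O(1/\ell)$. Call a non-empty set of states \emph{closed} if both letters map it into itself. The probability that some closed set has at most $\ell$ states is at most
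$$\sum_{j=1}^{\ell}\binom nj\left(\frac jn\right)^{2j}\leq\sum_{j\geq1}\left(\frac{e\ell}{n}\right)^j=o(1).$$
So we may assume that at most $\ell$ pairs are slow, and that every closed set has more than $\ell$ states.

Consider any states $x,y$. The set of states reachable from $x$ by words of length at most $j$ grows strictly with $j$ until it is closed. It therefore has more than $\ell$ elements when $j=\ell$. Hence words $\omega$ of length at most $\ell$ give more than $\ell$ distinct ordered pairs $(\delta_\omega(x),\delta_\omega(y))$, and one of these is not slow. It follows that $x$ and $y$ are merged by a word of length at most $\ell+k+4\log n\leq k+5\log n$.
\end{proof}

\section{Removing the dependence on $\varepsilon$}\label{sec:whp}

To prove Theorem~\ref{thm:whp}, we replace Markov's inequality in the proof of Corollary~\ref{cor:synch} by Chebyshev's. We use the Efron--Stein inequality in the following form \cite[Theorem 3.1]{BLM13}. If $Y$ is a bounded function of finitely many independent random variables $X_u$, and each $Y_u$ is a bounded function of the variables other than $X_u$, then $\operatorname{Var}(Y)\leq\sum_u\E(Y-Y_u)^2$.

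\begin{proposition}\label{prop:conc}
Let $f$ be a random map on a set $V$ of at most $m$ points, and let $k\geq1$. Then $\Pr(|f^k(V)|>4m/k)\leq5k^3/m$.
\end{proposition}

\begin{proof}
We may assume that $k^2\leq m$. Let $Y:=|f^k(V)|$, so that $\E Y\leq3m/k$ by Proposition~\ref{prop:image}. For $u\in V$, let
$$Y_u:=\left|\left\{f^k(x): x\in V,\ u\notin\{x,f(x),\dots,f^{k-1}(x)\}\right\}\right|,$$
which does not depend on $f(u)$. A point counted by $Y$ but not by $Y_u$ equals $f^{k-j}(u)$ for some $0\leq j<k$ with $u\in f^j(V)$. Thus $0\leq Y-Y_u\leq H_u$, where $H_u$ is the number of such $j$. As the sets $f^j(V)$ are nested, these $j$ are $0,\dots,H_u-1$, and $H_u^2$ is the sum of $2j+1$ over them. By Proposition~\ref{prop:image},
$$\operatorname{Var}(Y)\leq\sum_u\E H_u^2=\sum_{j=0}^{k-1}(2j+1)\,\E|f^j(V)|\leq4mk+k^3\leq5mk.$$
Chebyshev's inequality now gives $\Pr(Y>4m/k)\leq5mk/(m/k)^2=5k^3/m$.
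\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whp}]
Let $k:=\lceil10^6\log n\rceil$, $K:=\lceil n^{0.3}\rceil$ and $t:=\lceil n^{0.2}\sqrt{\log n}\rceil$. Applying Proposition~\ref{prop:conc} to $\delta_a$, we find that, with high probability,
$$r(a^k)\leq\frac{n}{10^5\log n}\qquad\text{and}\qquad r(a^K)\leq m:=4n^{0.7}.$$
Condition on any $\delta_a$ satisfying these bounds. As in the proof of Theorem~\ref{thm:rank}, the word $ba^K$ acts as a random map on $\delta_{a^K}([n])$. Since $t^3/m=o(1)$, Proposition~\ref{prop:conc} shows that $r(\omega_{K,t})\leq4m/t\leq16\sqrt{n/\log n}$ with high probability. The word $\omega_{K,t}$ has length $O(\sqrt{n\log n})$. By Theorem~\ref{thm:pair}, with high probability the remaining states can be merged two at a time, at a cost of $O(\log n)$ letters each.
\end{proof}

\end{document}
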